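\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\bfp}{\overline{\mathbb F}_p}
\newcommand{\cf}{\mathfrak f}
\newcommand{\co}{\mathfrak o}
\newcommand{\CA}{\mathcal A}
\newcommand{\CP}{\mathcal P}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\im}{im}

\title[Special families of cyclic covers at every prime]{Newton polygons of smooth curves in special families of cyclic covers, at every prime}
\author{Claude}
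\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Mantovan, Pries and Tang proved that each Newton polygon on one of Moonen's twenty special families of $\mu_m$-covers of the projective line belongs to a smooth curve in the family, provided that $p\nmid m$ and, for the supersingular polygon, that $p$ is large. We remove both hypotheses and find all the exceptions. For $p\nmid m$ there are exactly five. This follows from a theorem with no bound on the degree or on the number of branch points, which determines the Newton polygons of smooth covers on any Frobenius orbit of characters having signature $(1,n-1)$ at one place and definite signature at the others. As an application, for $p\nmid m$ we determine which $p$-divisible groups, and so which Ekedahl--Oort types, occur for smooth curves in the special families.

MSC: primary 11G18, 11G20, 14G35; secondary 14H10, 14H30, 14H40.
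\end{abstract}

\maketitle

\section{Introduction}

It is not known in general which Newton polygons belong to smooth curves in characteristic $p$. A useful source of examples is given by families of curves whose Jacobians are dense in a Shimura variety, because the Newton polygons of the Shimura variety are known \cite{ViW}. Moonen \cite{Mo} found that twenty positive-dimensional families of $\mu_m$-covers of $\PP$ have this property. They are called special, and are labeled $M[1],\dots,M[20]$. The difficulty is that a Newton stratum may consist entirely of Jacobians of singular curves.

Suppose $p\nmid m$. Li, Mantovan, Pries and Tang \cite[Theorem 1.1]{LMPT} showed that this does not happen for non-supersingular polygons. They showed the same for the supersingular polygon when $p$ is sufficiently large, in dimension one in \cite{LMPT} and in general in \cite[Section 7]{LMPT2}. In \cite{LMPT}, they expect a smooth supersingular curve to exist in the remaining cases too. Our first result settles this.

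\begin{theorem}[See Section \ref{Sconclusion}]\label{Ttame}
Consider a special family and a prime $p\nmid m$. Every Newton polygon on the closure of the family in $\CA_g$ occurs for a smooth curve in the family, with exactly five exceptions. These are the supersingular polygons for
\[
(M[3],2),\quad (M[4],3),\quad (M[9],5),\quad (M[10],2),\quad (M[11],2),
\]
where $(M[r],p)$ denotes the family $M[r]$ in characteristic $p$.
\end{theorem}

The question also makes sense for the $27$ pairs with $p\mid m$. Let $\CZ$ be the closure of the family in $\CA_g$ over $\ZZ$, and let $\CZ_p$ be its fiber over $\bfp$.

\begin{theorem}[See Section \ref{Swild}]\label{Twild}
Consider a special family and a prime $p\mid m$. Every Newton polygon on $\CZ_p$ occurs at a point of $\CZ_p$ which is the Jacobian of a smooth curve, with exactly these exceptions:
\begin{enumerate}
\item all polygons, for $(M[7],2)$, $(M[12],2)$, $(M[12],3)$, $(M[13],2)$, $(M[15],2)$, $(M[19],3)$, $(M[20],2)$, $(M[20],3)$;
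\item the supersingular polygon, for $(M[3],3)$, $(M[5],2)$, $(M[5],3)$, $(M[8],2)$, $(M[13],3)$, $(M[14],2)$, $(M[14],3)$, $(M[16],5)$, $(M[17],7)$, $(M[18],5)$;
\item the ordinary polygon, for $(M[4],2)$.
\end{enumerate}
\end{theorem}

We deduce Theorem \ref{Ttame} from a result in which the family need not be special. A character $\tau$ of $\mu_m$ assigns a weight $w_i\in[0,1)$ to each branch point. We say that $\tau$ has \emph{ball type} at $p$ if its signature is $(1,n-1)$ and the characters other than $\tau,\tau^*$ in its Frobenius orbit are definite (Definition \ref{Dball}). The second condition is empty when $p\equiv\pm1\bmod m$.

\begin{theorem}[See Propositions \ref{Pmost} and \ref{Pbasic}]\label{Tball}
Let $(m,N,a)$ be any monodromy datum and let $p\nmid m$. Let $\tau$ be a character of order $d\ge3$ and of ball type at $p$, with Frobenius orbit $\co$. Let $q>1$ be the least power of $p$ with $q\equiv\pm1\bmod d$. Then every Newton polygon of the $\co$-part on the associated Shimura variety occurs for the $\co$-part of a smooth curve in the family, with the following exception. The basic polygon does not occur if $q\equiv-1\bmod d$ and either:
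\begin{enumerate}
\item there are four non-zero weights, and one of them is $1/(q+1)$ or $q/(q+1)$; or
\item $p=2$ and the non-zero weights are $\frac13(1,1,1,1,1,1)$; or
\item $p=3$ and the non-zero weights are $\frac14(1,1,1,1,1,3)$, up to order.
\end{enumerate}
\end{theorem}

Several earlier results concern the largest strata in families which are not special. The generic curve is $\mu$-ordinary by Blache \cite{Bl}; for its $p$-rank see Bouw \cite{Bo}. Cavalieri and Pries \cite{CP} give a mass formula for the non-ordinary curves in generically ordinary one-dimensional families. Closest to Theorem \ref{Tball} is the work of Lin, Mantovan and Singhal \cite{LMS}. For odd $m$, a character of signature $(1,n-1)$, and $p$ above an explicit bound, they find a smooth curve which is not $\mu$-ordinary. They need no condition on the rest of the orbit. We do need one, and in return we reach every stratum at every prime $p\nmid m$.

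The proof uses a sequence of Hasse invariants built from the canonical filtration of Ekedahl and Oort \cite{Oo}; the corresponding strata of Shimura varieties are studied in \cite{BW,HT,VW}. A dimension count handles all polygons but one. For that one, we compute the order of the last Hasse invariant along the boundary. This adapts Igusa's proof \cite{Ig} that the classical Hasse invariant has simple zeros.

As an application, Theorem \ref{Tpdiv} refines Theorem \ref{Ttame} from Newton polygons to $p$-divisible groups. Only four further exceptions appear.

\subsection*{Organization of the paper}
Section \ref{Sback} contains background on cyclic covers. Section \ref{SHasse} constructs the Hasse invariants. Section \ref{Ssmooth} proves Theorems \ref{Tball} and \ref{Ttame}. Section \ref{Swild} treats the primes dividing $m$. Section \ref{Sapp} contains the applications.

\section{Notation and background}\label{Sback}

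\subsection{Families of cyclic covers}
A monodromy datum $(m,N,a)$ defines the family of smooth projective curves $y^m=\prod_{i=1}^N(x-t_i)^{a(i)}$, with the $t_i$ distinct, as in \cite[Section 2.2]{LMPT}. Let $Z^0$ be its image in $\CA_g$ and $Z$ the closure of $Z^0$. The \emph{weights} of the character $\tau:\zeta\mapsto\zeta^k$ are the fractional parts $w_i=\langle-ka(i)/m\rangle$. For $\tau\neq1$, the $\tau$-eigenspace of regular differentials has dimension $\cf(\tau)=-1+\sum w_i$. We write $\tau^*=\tau^{-1}$, and call $\tau$ \emph{definite} if $\cf(\tau)\cf(\tau^*)=0$.

\begin{definition}\label{Dball}
Let $p\nmid m$ and let $\tau$ have order $d\ge3$. Let $q=p^f$, with $f\ge1$ least such that $q\equiv\pm1\bmod d$. Then $\tau$ has \emph{ball type} at $p$ if $\cf(\tau)=1$, $\cf(\tau^*)=n-1\ge1$, and $\tau^{p^j}$ is definite for $0<j<f$. We call the case $q\equiv1$ \emph{split} and the case $q\equiv-1$ \emph{inert}.
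\end{definition}

Such a character has $n+2$ non-zero weights, with sum $2$. Here are the special families \cite[Table 1]{Mo}.

\begin{center}\small
\begin{tabular}{|c|c|c||c|c|c|}\hline
&$m$&$a$&&$m$&$a$\\\hline
$M[1]$&2&$(1,1,1,1)$&$M[11]$&5&$(1,3,3,3)$\\
$M[2]$&2&$(1,1,1,1,1,1)$&$M[12]$&6&$(1,1,1,3)$\\
$M[3]$&3&$(1,1,2,2)$&$M[13]$&6&$(1,1,2,2)$\\
$M[4]$&4&$(1,2,2,3)$&$M[14]$&6&$(2,2,2,3,3)$\\
$M[5]$&6&$(2,3,3,4)$&$M[15]$&8&$(2,4,5,5)$\\
$M[6]$&3&$(1,1,1,1,2)$&$M[16]$&5&$(2,2,2,2,2)$\\
$M[7]$&4&$(1,1,1,1)$&$M[17]$&7&$(2,4,4,4)$\\
$M[8]$&4&$(1,1,2,2,2)$&$M[18]$&10&$(3,5,6,6)$\\
$M[9]$&6&$(1,3,4,4)$&$M[19]$&9&$(3,5,5,5)$\\
$M[10]$&3&$(1,1,1,1,1,1)$&$M[20]$&12&$(4,6,7,7)$\\\hline
\end{tabular}
\end{center}

The family $M[2]$ consists of all curves of genus $2$. In $M[1]$, $M[7]$ and $M[12]$, the only varying factor of the Jacobian is the Legendre elliptic curve. Each of the other sixteen families has exactly one pair $\{\tau,\tau^*\}$ which is not definite, and we may choose $\tau$ to have ball type at every $p\nmid m$. Its weights are $a/m$, except for $M[13]$, where they are $a/3$.

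\subsection{The compactified family}\label{Scompact}
From here through Section \ref{Seven}, we fix $\tau$ of ball type. Passing to the quotient cover of degree $d$, we assume that the curves are $y^d=\prod(x-t_i)^{dw_i}$, with $N=n+2$ and all $w_i\ne0$.

Let $H$ be the stack over $\bfp$ of admissible covers of this type with ordered branch points \cite{ACV}. It is smooth and proper of dimension $n-1$, with coarse space $\Mbar_{0,N}$. We compute intersection numbers on the coarse space. Let $H^0\subset H$ be the locus of smooth covers.

Let $M=\bigoplus M_\chi$ be the logarithmic de Rham cohomology bundle, decomposed by characters. It has a Hodge filtration $\Fil$, a Gauss--Manin connection $\nabla$, and a horizontal perfect pairing between $M_\chi$ and $M_{\chi^*}$. Set
\[
\lambda=\Fil_\tau\subset M_\tau,\qquad E=\Fil_{\tau^*}=\lambda^\perp\subset M_{\tau^*}.
\]
These bundles have ranks $1$ and $n-1$.

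A point of $H$ is a \emph{cusp} if some node of the base separates branch points of total weight $1$ from the rest. At any other point, the base has a unique \emph{central} component, from which every branch of the tree has total weight less than $1$. There $M_\tau$ and $M_{\tau^*}$ are orthogonal direct sums of contributions from the components of the base. The central summand contains $\lambda$. It comes from a smooth, possibly disconnected, cover whose weights are the total weights of the branches. Its rank $n'$ is less than $n$ at boundary points.

Let $\CP$ be the projective quotient $(\PP)^N/\!/\mathrm{SL}_2$ for the weights $w$. Kapranov's morphism \cite{Kap} gives a map $H\to\CP$. It records the configuration on the central component and sends the cusps to finitely many points. For $w_i+w_j<1$, let $D_{ij}$ be the pullback to $H$ of the boundary divisor $t_i=t_j$ of $\Mbar_{0,N}$.

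The next lemma is essentially in \cite{DM} and \cite{Fe}. We include the computation since we use it in all characteristics prime to $d$.

\begin{lemma}\label{Lgeom}
\begin{enumerate}
\item A positive power of $\lambda$ is the pullback of an ample bundle on $\CP$. If real numbers $c_{ij}=c_{ji}$ satisfy $\sum_{j\neq i}c_{ij}=w_i$ for all $i$, then the class of $\lambda$ is $\sum c_{ij}D_{ij}$ plus a combination of the other boundary divisors. The sum is over the unordered pairs with $w_i+w_j<1$.
\item The Kodaira--Spencer map $T_H(-\log)\to\operatorname{Hom}(\lambda,M_\tau/\lambda)$ is an isomorphism on $H^0$. Near a point of $D_{ij}$ on no other boundary divisor, its determinant has divisor $(1-w_i-w_j)D_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a point of $H$, choose the coordinate $x$ on a component where the $t_i$ form a semistable configuration in $\mathbb A^1$. Consider a cluster of diameter $\epsilon$ and total weight $w\le1$. Rescaling $x$ to separate its points shows that $dx/y$ has order $\epsilon^{1-w}$ there. Repeating this for nested clusters, we see that $dx/y$ generates $\lambda$. Under a change of coordinate it transforms by the linearization with weights $w$, which gives the first claim. For rational $c_{ij}$, a power of $\prod_{i<j}(t_i-t_j)^{c_{ij}}\,dx/y$ is invariant, and so is a rational section of a power of $\lambda$. This gives the second claim, and the real case follows by linearity.

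(2) The dual map is multiplication from $\lambda\otimes E$ to the quadratic differentials on the base. On $H^0$, the bundle $E$ has the basis
\[
\eta_k=\frac{(x-t_i)^k\,y\,dx}{\prod_l(x-t_l)},\qquad 0\le k\le n-2.
\]
The products $\eta_k\,dx/y$ form a basis of $\Omega^1_H(\log)$, both on $H^0$ and at the given point of $D_{ij}$. Put $\epsilon=t_j-t_i$ and $x=t_i+\epsilon x'$. On the component with coordinate $x'$, the form $\eta_k$ has order $\epsilon^{k+w_i+w_j-1}$. So near that point $E$ has the basis $\epsilon^{1-w_i-w_j}\eta_0,\eta_1,\dots,\eta_{n-2}$.
\end{proof}

\subsection{Frobenius and Newton polygons}\label{SFrob}
The logarithmic Cartier isomorphism \cite{Kato} gives horizontal, mutually adjoint maps $F:M^{(p)}\to M$ and $V:M\to M^{(p)}$. They satisfy $\ker F=\im V=\Fil^{(p)}$ and $\im F=\ker V$. On the eigenspace of a definite character, one of them is an isomorphism. Composing with $f-1$ such isomorphisms $F$ or $V^{-1}$, we obtain horizontal, mutually adjoint maps
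\[
\Phi:M_\chi^{(q)}\to M_{\chi^q},\qquad \Upsilon:M_{\chi^q}\to M_\chi^{(q)}\qquad(\chi=\tau,\tau^*),
\]
with $\ker\Phi=\im\Upsilon=\Fil_\chi^{(q)}$ and $\im\Phi=\ker\Upsilon$. We treat the two cases together, with the following notation:
\[
(P,r,\rho)=(M_{\tau^*},1,\mathrm{id})\ \text{ if split},\qquad (P,r,\rho)=(M_\tau,q,\Phi)\ \text{ if inert}.
\]
Thus $\rho$ maps $P^{(r)}$ to $M_{\tau^*}$, and $\Upsilon:P\to E^{(q)}$ is surjective with kernel $\im\Phi\simeq\lambda^{-q}$. Put $Q=qr$.

The same definitions apply to the Dieudonn\'e module at a geometric point of $H$ which is not a cusp, or at a geometric point of the Shimura variety. There $\Phi$ is $F^f$ divided by a fixed power of $p$, and $\Upsilon=p\Phi^{-1}$. Write $\tilde P$ for the lattice lifting $P$. The Newton polygon of the $\co$-part is equivalent to that of the semilinear operator
\[
T=\Upsilon^{-1}\rho=p^{-1}\Phi\rho\quad\text{on }\tilde P[1/p].
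\]
In the split case $T$ has Hodge slopes $(-1,0,\dots,0)$. In the inert case they are $(-1,0,\dots,0,1)$ or $(0,\dots,0)$, and the Newton slopes are symmetric about $0$. By Mazur's inequality and the integrality of break points, the possible polygons are as follows.
\begin{itemize}
\item Split case: $\nu_j$ for $1\le j\le n$, with slope $-1/j$ of multiplicity $j$ and all other slopes $0$. The basic polygon is $\nu_n$.
\item Inert case: $\nu_j$ for $1\le j\le n/2$, with slopes $\pm1/j$ of multiplicity $j$ and all other slopes $0$; and the basic polygon $\nu_\infty$, with all slopes $0$.
\end{itemize}
All of these occur on the Shimura variety \cite[Theorem 1.6]{ViW}.

\section{Hasse invariants}\label{SHasse}

\subsection{Construction}
We define closed substacks $H=W_0\supset W_1\supset\cdots$ and, on $W_{j-1}$, a bundle $K_j\supset K_{j-1}$ of rank $j$ with a map to $P$. Start with $K_0=0$. Suppose that $\rho$ maps $K_{j-1}^{(r)}$ into $E$ on $W_{j-1}$. Using $\Upsilon$ and $\rho^{(q)}$, form the fiber product
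\[
K_j=P\times_{E^{(q)}}K_{j-1}^{(Q)}.
\]
Then $K_1=\ker\Upsilon$ and, by induction, $K_j/K_{j-1}\simeq\lambda^{-qQ^{j-1}}$. Pairing $\lambda$ with $\rho(K_j^{(r)})$ defines a section
\[
h_j\in H^0(W_{j-1},\lambda^{Q^j-1}).
\]
Let $W_j$ be its zero locus. On $W_j$ the map $\rho$ sends $K_j^{(r)}$ into $E$, so the construction continues. On a smooth subvariety of $W_{j-1}$, the images of $K_j$ in $P$ and of $K_j^{(r)}$ in $M_{\tau^*}$ are stable under $\nabla$. This is because $\Upsilon$ and $\rho$ are horizontal, and a Frobenius pullback of a subsheaf is horizontal.

\begin{lemma}\label{LNewton}
The section $h_1$ does not vanish at cusps. At any other point, the Newton polygon is $\nu_j$ if $h_j$ is the first invariant which does not vanish, and is $\nu_\infty$ if they all vanish.
\end{lemma}

\begin{proof}
At a cusp, every Galois conjugate of $\tau$ occurs in the toric part of the Jacobian. So none is definite, and $f=1$. Then $h_1\ne0$ means that $V\lambda\ne0$ in the split case, and that $V^2\lambda\neq0$ in the inert case. This holds because a generator of $\lambda$ has a non-zero residue at a node, and the Cartier operator takes $p$-th roots of residues.

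At another point, let $c\in\tilde P$ lift a generator of $K_1$. Suppose $h_1=\dots=h_{j-1}=0$. By induction, $T^{j-1}c$ lies in $\tilde P$ and lifts the image of an element of $K_j$ generating $K_j/K_{j-1}$. If $h_j\ne0$, then $\rho T^{j-1}c\notin E$ modulo $p$. Hence $pT^jc=\Phi\rho T^{j-1}c$ again lifts a generator of $K_1$. Iterating shows that $-1/j$ is a slope of $T$.

If all $h_j$ vanish, then $T^kc\in\tilde P$ for all $k\geq 0$. Now $T\tilde P$ is contained in the lattice spanned by $\tilde P$ and $p^{-1}c$. So $T^k\tilde P\subset p^{-1}\tilde P$ for all $k\ge0$, and no slope is negative.
\end{proof}

In the inert case, define $B(x,y)=\langle x,\Phi y\rangle$ on $M_\tau$. This form is linear in $x$ and $q$-linear in $y$. Its right kernel is $\lambda$ and its left kernel is $K_1$.

\begin{lemma}\label{Lisotropic}
Consider a geometric point in the inert case. Then $B(K_a,K_b)=0$ whenever $K_a$ and $K_b$ are defined. The polygon is $\nu_\infty$ if and only if $\lambda$ lies in the image of some $K_i$. For the least such $i$, the map $K_i\to M_\tau$ is injective and $2i-1\le n$.
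\end{lemma}

\begin{proof}
For $x\in K_{a}$ there is $x'\in K_{a-1}$ with $\Upsilon x=\Phi x'$. By adjointness $B(x,y)=\pm B(y,x')^q$. The first claim follows by induction on $a+b$. It implies that $h_i$ and all later invariants vanish once $\lambda$ lies in the image of $K_i$.

If $K_i$ injects and its image does not contain $\lambda=\ker\Phi$, then $K_{i+1}$ injects. This cannot hold for all $i$, which gives the converse and the injectivity. Finally, $K_i$ and $\Phi K_i$ are orthogonal and have dimensions $i$ and $i-1$.
\end{proof}

We call this least $i$ the \emph{index} of the basic point.

\subsection{Dimensions of the strata}

\begin{lemma}\label{Ldim}
In $H^0$, the locus with polygon $\nu_j$ has dimension at most $n-j$. In the inert case, the basic locus of index $i$ has dimension at most $i-1\le\lfloor(n-1)/2\rfloor$.

On the part of the boundary where the central summand has rank $n'$, the same bounds with $n'$ in place of $n$ hold for the images of these loci in $\CP$.
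\end{lemma}

\begin{proof}
Let $Y$ be a smooth subvariety of one of the loci in $H^0$, and let $e$ generate $\lambda$ locally. By Lemma \ref{Lgeom}(2), the map $\partial\mapsto\nabla_\partial e$ embeds $T_Y$ in $M_\tau/\lambda=E^\vee$.

For $\nu_j$, the image of $K_{j-1}^{(r)}$ is a horizontal subbundle contained in $E$. It has rank $j-1$, by the injectivity argument in Lemma \ref{Lisotropic}, which in the split case needs no condition on $\lambda$. Differentiating its orthogonality to $e$ shows that it annihilates $T_Y$. So $\dim Y\le n-j$. For index $i$, the horizontal subbundle $K_i$ contains $e$, so $T_Y$ embeds in $K_i/\lambda$.

At a boundary point, $\lambda$ and the images of the $K_j$ lie in the central summands. So the $h_j$ and the index are those of the central cover, to which the same argument applies.
\end{proof}

\section{Newton polygons of smooth curves}\label{Ssmooth}

\subsection{All polygons but one}

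\begin{proposition}\label{Pmost}
Every polygon in Section \ref{SFrob} occurs on $H^0$, except possibly $\nu_\infty$ when $n$ is even.
\end{proposition}

\begin{proof}
Let $0\le j\le n-1$ in the split case, and $0\le j\le(n-1)/2$ in the inert case. By construction, a non-zero multiple of the class $\lambda^j$ is supported on $W_j$. Since $\lambda^{n-1}>0$, Lemma \ref{Lgeom}(1) shows that the image of $W_j$ in $\CP$ is non-empty and has dimension at least $n-1-j$.

For $j\ge1$, the locus $W_j$ contains no cusp. By Lemma \ref{Ldim}, its boundary has image of dimension at most $n-2-j$ in the split case, and at most $\max(n-2-j,\lfloor(n-2)/2\rfloor)$ in the inert case. Both bounds are less than $n-1-j$. Hence $W_j\cap H^0$ has a component of dimension at least $n-1-j$; for $j=0$ this is clear. By Lemmas \ref{LNewton} and \ref{Ldim}, the generic polygon of this component is $\nu_{j+1}$, except in the inert case with $j=(n-1)/2$, where it is $\nu_\infty$.
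\end{proof}

\subsection{The basic polygon in even rank}\label{Seven}
Now consider the inert case with $n=2k$. The dimension count fails here, since the basic locus of the boundary is as large as that of $H^0$ can be.

Each component of $W_{k-1}\cap H^0$ has dimension at least $k$, being cut out by $k-1$ successive equations. By Lemma \ref{Ldim}, it has dimension $k$ and generic polygon $\nu_k$. Such components exist by Proposition \ref{Pmost}. Let $W$ be the closure in $H$ of one of them. The basic points of $W$ are the zeros of $h_k\in H^0(W,\lambda^{q^n-1})$, and every basic point of $H^0$ lies on some such $W$.

\begin{lemma}\label{Lorder}
Let $C$ be a component of the boundary of $W$ which does not consist of cusps, and whose image in $\CP$ has dimension $k-1$. Then $C$ lies in exactly one boundary divisor of $H$, this divisor is some $D_{ij}$, and
\[
\operatorname{ord}_C(h_k)=(q+1)(1-w_i-w_j)\operatorname{ord}_C(D_{ij}).
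\]
\end{lemma}

\begin{proof}
Let $\xi$ be a general point of $C$. By Lemma \ref{Ldim}, the central summand $M'\subset M_\tau$ at $\xi$ has rank $n-1$, and $\xi$ is basic of index $k$. So exactly two branch points $t_i,t_j$ collide. The other summand of $M_\tau$ is spanned by a vector $v$. It is orthogonal to $M'$ on both sides, and $B(v,v)\ne0$.

Work on an \'etale chart of $H$ at $\xi$. Let $s=0$ define the reduced divisor $D$ underlying $D_{ij}$. Then $D_{ij}=\delta D$, where $\delta$ is the order of $w_i+w_j$ in $\QQ/\ZZ$. Put $\theta=\delta(1-w_i-w_j)$, so that $0<\theta<\delta$. Let $e$ generate $\lambda$. The proof has four steps.

(1) \emph{At $\xi$, the variety $W$ is smooth and transverse to $D$.} By Lemma \ref{Lgeom}(2) for the central cover, $\partial\mapsto\nabla_\partial e$ identifies $T_\xi D$ with $M'/\lambda$. Let $l\le k-1$, and suppose $W_{l-1}$ is smooth at $\xi$. If $c_l$ generates $K_l/K_{l-1}$, then $h_l=B(e,c_l)$. Since $\Phi c_l$ is horizontal, $dh_l(\partial)=B(\nabla_\partial e,c_l)$. The index is $k$, so the linear forms $B(\cdot,c_l)$ for $l\le k-1$ are independent on $M'/\lambda$. The claim follows by induction on $l$. In particular $s$ is a uniformizer of $W$ along $C$.

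(2) \emph{The order of $h_k$.} In the local ring of $W$ along $C$, write
\[
e=c+s^bu,\qquad c\in K_k,
\]
with $b\ge1$ and $u$ non-zero modulo $K_k+sM_\tau$. This is possible because $e\in K_k$ along $C$ but not generically on $W$. As the index is $k$, the element $c$ generates $K_k/K_{k-1}$. We have $B(K_k,K_k)=0$ and $B(\cdot,e)=0$. Therefore
\[
h_k=B(e,c)=s^bB(u,e-s^bu)=-s^{(q+1)b}B(u,u),
\]
and also $B(K_k,u)=0$. At $\xi$, the space $\{y:B(K_k,y)=0\}$ has dimension $k+1$, because $K_k$ contains the left kernel. So it is $K_k\oplus\langle v\rangle$. Thus $u$ has non-zero $v$-component at $\xi$, and $B(u,u)$ is a unit. Hence $\operatorname{ord}_C(h_k)=(q+1)b$.

(3) \emph{We have $b\le\theta$.} Let $\partial$ be a vector field on $W$ tangent to $C$. Since $K_k$ is horizontal, $\nabla_\partial e\in K_k+s^bM_\tau$. By (1), these vector fields form a direct summand of rank $k$ of $T_H(-\log)|_W$. Modulo $s^b$, the Kodaira--Spencer map sends this summand into $K_k/\lambda$, which is free of rank $k-1$. So its determinant is divisible by $s^b$. By Lemma \ref{Lgeom}(2), $b\le\theta$.

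(4) \emph{We have $b\equiv\theta\bmod\delta$.} The admissible cover at $\xi$ has an automorphism which is trivial over the central component and is a generator of the inertia group of the node over the other component. It fixes $D$ pointwise and multiplies $s$ by a primitive $\delta$-th root of unity. At $\xi$, it acts trivially on $M'$ and on $T_H(-\log)$, and by a scalar on $v$. It preserves the Kodaira--Spencer determinant and the map $\lambda\to M_\tau/K_k$. The leading coefficient of the first, and the $v$-component of the leading coefficient of the second, both transform like $v$. So $s^\theta$ and $s^b$ transform in the same way.

By (3) and (4), $b=\theta$, which proves the lemma.
\end{proof}

\begin{proposition}\label{Pbasic}
In the inert case with $n$ even, $\nu_\infty$ fails to occur on $H^0$ exactly in cases (1)--(3) of Theorem \ref{Tball}.
\end{proposition}

\begin{proof}
Put $b_i=(q+1)w_i$. These are integers in $[1,q]$ with sum $2q+2$. Put $\theta_{ij}=\max(0,q+1-b_i-b_j)$. Let $x_{ij}=D_{ij}\cdot W\cdot\lambda^{k-1}\ge0$ if $\theta_{ij}>0$, and let $x_{ij}=0$ otherwise.

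A divisor of $W$ has positive intersection with $\lambda^{k-1}$ if its image in $\CP$ has dimension $k-1$, and zero intersection otherwise. Since $h_k$ has no zero at a cusp, Lemma \ref{Lorder} shows that
\begin{equation}\label{EDelta}
\Delta=(q^n-1)\,W\cdot\lambda^k-\sum_{i<j}\theta_{ij}x_{ij}
\end{equation}
is the degree of the part of $\operatorname{div}(h_k)$ which meets $H^0$. So $W\cap H^0$ has a basic point if and only if $\Delta>0$.

Suppose $n=2$, so that $W=H$. Let $w_0=\min_i\min(w_i,1-w_i)$. Then $\deg\lambda=w_0$; see \cite{EKZ,Fe}. The eight sums $\sum_{j=2}^4\pm(1-w_1-w_j)$ are the numbers $\pm(1-2w_i)$. Taking the largest gives $\sum_{j=2}^4|1-w_1-w_j|=1-2w_0$. Hence
\[
\Delta=(q^2-1)w_0-(q+1)(1-2w_0)=(q+1)\big((q+1)w_0-1\big).
\]
This vanishes exactly in case (1).

Suppose $n\ge4$. By Lemma \ref{Lorder}, boundary divisors other than the $D_{ij}$ have zero intersection with $W\cdot\lambda^{k-1}$; for the cusps this holds because their image in $\CP$ is finite. Put
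\[
\kappa=\frac{q+1}{q^n-1},\qquad \epsilon_i=b_i-\kappa\sum_{j\ne i}\theta_{ij}.
\]
Let $\gamma_{ij}=\gamma_{ji}$ be real numbers with $\sum_{j\ne i}\gamma_{ij}=\epsilon_i$. Apply Lemma \ref{Lgeom}(1) with $(q+1)c_{ij}=\kappa\theta_{ij}+\gamma_{ij}$. Then \eqref{EDelta} becomes
\begin{equation}\label{Egamma}
\kappa\Delta=\sum_{i<j}\gamma_{ij}x_{ij}.
\end{equation}
Some $x_{ij}$ is positive, since $W\cdot\lambda^k>0$. So $\Delta>0$ if all $\gamma_{ij}$ can be chosen positive. The cone spanned by the sums of two distinct standard basis vectors is defined by $0\le 2\epsilon_i\le\sum_l\epsilon_l$. It therefore suffices that these inequalities be strict, that is,
\begin{equation}\label{Eineq}
\kappa\sum_{j\ne i}\theta_{ij}<b_i\quad\text{and}\quad\kappa\sum_{\substack{j<l\\ j,l\ne i}}\theta_{jl}<q+1-b_i\qquad\text{for all }i.
\end{equation}

Let $R=1+q^2+\dots+q^{n-2}$. Then $\kappa\theta_{jl}\le1/R$, with equality only if $b_j=b_l=1$. The left sides in \eqref{Eineq} are at most $(n+1)/R$ and $\binom{n+1}2/R$, and the right sides are at least $1$. If $q\ge3$, then $R\ge\binom{n+1}{2}>n+1$, with equality only for $(q,n)=(3,4)$. So \eqref{Eineq} holds for $q\ge3$, unless $q=3$ and $b=(1,1,1,1,1,3)$ up to order. If $q=2$, then $\sum b_i=6$ forces $b=(1,1,1,1,1,1)$.

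These are cases (3) and (2). In case (2), $\kappa=1/5$ and every $\epsilon_i$ is $0$, so we may take $\gamma=0$. In case (3), $\kappa=1/20$ and $\epsilon=(\frac35,\frac35,\frac35,\frac35,\frac35,3)$. We may take $\gamma_{i6}=3/5$ and all other $\gamma_{ij}=0$, while $x_{i6}=0$. In both cases \eqref{Egamma} gives $\Delta=0$ for every $W$.
\end{proof}

\subsection{Conclusion}\label{Sconclusion}
Propositions \ref{Pmost} and \ref{Pbasic} prove Theorem \ref{Tball}.

\begin{proof}[Proof of Theorem \ref{Ttame}]
All Newton polygons occur for smooth curves of genus $1$ and $2$ in every characteristic. This settles $M[1]$, $M[2]$, $M[7]$ and $M[12]$.

In the other families, the Newton polygon is constant outside $\co\cup\co^*$, so Theorem \ref{Tball} applies to the whole polygon. Case (1) requires $d=q+1$ and a weight congruent to $\pm1/d$. By the table, such a weight occurs with $N=4$ only for $M[3]$, $M[4]$, $M[9]$, $M[11]$ and $M[13]$. These give $q=2,3,5,4,2$ respectively, and the last is excluded because $2\mid6$. Case (2) is $(M[10],2)$, and case (3) is not a special family. In the five resulting cases $-1$ is a power of $p$ modulo $m$, so the basic polygon is supersingular.
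\end{proof}

\section{Primes dividing the degree}\label{Swild}

Let $p\mid m$. For $M[1]$ and $M[2]$ we have $\CZ=\CA_g$, and there is nothing to prove. Consider the other families. The fiber $\CZ_p$ is non-empty, as it contains the reductions of CM points. By flatness, every point of $\CZ_p(\bfp)$ is the reduction of the Jacobian of a smooth member $X$ of the family over $\overline{\QQ}_p$. The Jacobian of a singular stable curve of compact type is a polarized product. So the point is the Jacobian of a smooth curve exactly when $X$ has good reduction.

\subsection{Conditions for good reduction}
Suppose that $X$ has good reduction $\bar X$. Then $\mu_m$ acts faithfully on $\bar X$, and the quotient of the smooth model is a smooth model of $\PP$. A \emph{cluster} is now the set of branch points in one residue disc of this model. Let $I\subset\mu_m$ be the stabilizer of a disc above it, and let $p^e$ be the order of the $p$-part of $I$. The \emph{order} of a branch point is that of its inertia group. We call the point \emph{wild} if its order is divisible by $p$, and \emph{mixed} if in addition its order is not a power of $p$.

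\begin{lemma}\label{Lcluster}
Consider a cluster with $e\ge1$, for example one containing a wild point.
\begin{enumerate}
\item It has one mixed point if $I$ is not a $p$-group, and none otherwise.
\item Let $u_1<\dots<u_e$ be the upper ramification jumps of the associated local extension of degree $p^e$ in characteristic $p$. Exactly $u_i+1$ points of the cluster have order divisible by $p^{e-i+1}$. Moreover $p\nmid u_1$, and either $u_{i+1}=pu_i$, or $u_{i+1}>pu_i$ and $p\nmid u_{i+1}$.
\item The sum of the $a(i)$ over the cluster is divisible by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-trivial automorphism of an open disc of order prime to $p$ has a unique fixed point. Since $I$ is abelian, all of $I$ fixes that point. This gives (1). Part (2) is the standard comparison of the differents of the two fibers, together with Artin--Schreier--Witt theory; see \cite{GM,Ob}. For (3), the quotient cover of degree $p$ has separable reduction. So the reduction of the normalized polynomial $\prod(x-t_i)^{a(i)}$ is a $p$-th power.
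\end{proof}

\begin{proposition}\label{Pobstruct}
For the pairs in Theorem \ref{Twild}(1), no member has good reduction. For those in Theorem \ref{Twild}(2), $\bar X$ is never supersingular. For $(M[4],2)$, $\bar X$ is always supersingular.
\end{proposition}

\begin{proof}
By Lemma \ref{Lcluster}, there must be at least twice as many wild points as mixed points. This fails for $M[12]$ and $M[20]$ at both primes, and for $(M[13],2)$. For $M[7]$, the inequality $u_2>u_1$ requires a point of order $2$, and there is none. For $M[15]$, the inequality $u_3\ge4$ requires five branch points. For $M[19]$, part (3) of the lemma puts the three points of order $9$ in one cluster. Then $u_1=2$, and $u_2\ge6$ requires seven branch points.

If $\mu_p$ has at least two fixed points on $\bar X$, then the $p$-rank is positive by the Deuring--Shafarevich formula. This holds for $M[5]$ and $M[14]$, which have no mixed point, so that $m/p$ fixed points lie over a wild cluster. It holds for $(M[13],3)$, which has two mixed points. It holds for $(M[3],3)$ and $(M[8],2)$, where a single cluster would have $u_1=3$ and $(u_1,u_2)=(1,4)$ respectively.

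For $(M[16],5)$, $(M[17],7)$ and $(M[18],5)$, part (3) of the lemma puts all wild points in one cluster. Thus $\bar X$ has the form $z^p-z=G(x)$, where $G$ is a polynomial of degree $4$, $3$ and $4$ respectively. Since $p\equiv1\bmod\deg G$, its slopes are $i/\deg G$ for $0<i<\deg G$ \cite{Sp}.

For $(M[4],2)$, the cluster of a point of order $4$ has at least three points, and the fourth point cannot be alone. So $\bar X\to\PP$ is a $\ZZ/4$-cover with one branch point. It has $p$-rank $0$ and genus $2$, and so is supersingular.
\end{proof}

\subsection{Curves with good reduction}

\begin{proposition}\label{Pexist}
For each pair not in Theorem \ref{Twild}(1), some member has good reduction. For $(M[6],3)$ and $(M[10],3)$, both supersingular and non-supersingular smooth reductions occur.
\end{proposition}

\begin{proof}
Let $\pi=\zeta_p-1$. As in \cite{OSS}, the substitution $y=1+\pi z$ shows that $y^p=1+\pi^pG(x)$ reduces to $z^p-z=G(x)$. If $m\neq p$, take the fiber product with $u^{m/p}=J(x)$, with $G$ and $J$ as follows.

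\begin{center}\small
\begin{tabular}{|c|c|c||c|c|c|}\hline
&$G$&$J$&&$G$&$J$\\\hline
$(M[5],2)$&$x$&$x(x-1)^2$&$(M[9],3)$&$x^2$&$x$\\
$(M[9],2)$&$x$&$x(x-1)$&$(M[13],3)$&$x+x^{-1}$&$x$\\
$(M[14],2)$&$x$&$x^3-1$&$(M[14],3)$&$x^2$&$x(x-1)$\\
$(M[18],2)$&$x$&$x(x-1)$&$(M[11],5)$&$x^3$&\\
$(M[3],3)$&$x+x^{-1}$&&$(M[16],5)$&$x^4$&\\
$(M[5],3)$&$x$&$x(x-1)$&$(M[18],5)$&$x^2$&$x$\\
$(M[6],3)$&$x^4$ or $x^2+x^{-1}$&&$(M[17],7)$&$x^3$&\\
$(M[10],3)$&$x^5$ or $x^2+x^{-2}$&&&&\\\hline
\end{tabular}
\end{center}

The divisors of $1+\pi^pG$ and $J$ show that each curve lies in the stated family. By the Riemann--Hurwitz formula, the reduced equations define a curve of the same genus. So the reduction is good. The curves $z^3-z=x^4$ and $z^3-z=x^5$ are quotients of Hermitian curves, and so are supersingular. The other two curves listed for $M[6]$ and $M[10]$ have $p$-rank $2$.

For $M[4]$ and $M[8]$, take the $\ZZ/4$-covers in characteristic $2$ defined by the Witt vectors $(x,x^3)$ and $(x,x^{-1})$. Cyclic covers of degree $p^2$ lift to characteristic $0$ \cite{GM}. By Lemma \ref{Lcluster}(2), the lifts have branch points of orders $(4,4,2,2)$ and $(4,4,2,2,2)$. These orders determine the families $M[4]$ and $M[8]$.
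\end{proof}

\subsection{Newton polygons on the closure}
Consider a pair with $m\geq 3$ which is not in Theorem \ref{Twild}(1). Then $m\in\{3,4,5,6,7,10\}$, and $\QQ(\zeta_m)$ has a single prime above $p$.

\begin{proposition}\label{Pclosure}
The supersingular polygon occurs on $\CZ_p$, and at most one other polygon does. No other polygon occurs for $(M[9],2)$, $(M[9],3)$, $(M[11],5)$ and $(M[18],2)$.
\end{proposition}

\begin{proof}
Let $A$ be the varying isogeny factor of the Jacobian. Its rational cohomology $U$ is a Hermitian space of dimension $n$ over $L=\QQ(\zeta_d)$. The other factors are products of abelian varieties with complex multiplication by subfields of $\QQ(\zeta_m)$, so they have supersingular reduction. An orthogonal basis of $U$ gives a point of $Z$ where $A$ is also isogenous to such a product. This proves the first claim.

Write $[L:\QQ]=2l$. Suppose $A$ has good reduction which is not supersingular. Let $\mathcal D$ be a non-zero $L$-stable sub-isocrystal with slopes less than $1/2$, and write its height as $2lj$. The sum of its slopes is an integer, so it is at most $lj-1$. We bound its Hodge degree from below. Each of the $l-1$ definite pairs of characters contributes $j$, and $\tau^*$ contributes at least $j-1$. So the Hodge degree is at least $lj-1$. By weak admissibility, both numbers equal $lj-1$.

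It follows that only one slope is less than $1/2$, since two would give a sum of at most $lj-2$. So the polygon is determined by the value of $j$ for the largest $\mathcal D$. This $\mathcal D$ is isotropic, and it is weakly admissible because its two degrees agree. By the crystalline comparison theorem, $U\otimes\QQ_p$ has an isotropic subspace of dimension $j$ over $L\otimes\QQ_p$. If $n\le3$, this forces $j=1$.

Let $n$ be even, and call a place of the real subfield of $L$ \emph{bad} if $(-1)^{n/2}\det U$ is not a local norm there. The number of bad places is even. Every finite bad place divides $m$, because the polarization of the Jacobian is principal. If the place above $p$ is bad, then $j<n/2$.

The families $M[10]$, $M[11]$ and $M[18]$ each have exactly one bad real place, of signature $(3,1)$, $(2,0)$ and $(2,0)$ respectively. So $3$ is bad for $M[10]$, which gives $j=1$, and $5$ is bad for $M[11]$. For $M[18]$, the prime $5$ is not bad, since a non-supersingular reduction exists by Propositions \ref{Pobstruct} and \ref{Pexist}. Hence $2$ is bad. Finally, $M[9]$ has no cusp, so $U$ is anisotropic and has a bad place. Its real place is not bad, so both $2$ and $3$ are.
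\end{proof}

\begin{proof}[Proof of Theorem \ref{Twild}]
Combine Propositions \ref{Pobstruct}, \ref{Pexist} and \ref{Pclosure}. It remains only to see that the ordinary polygon occurs on $\CZ_2$ for $M[4]$. This family is $y^2=x^5+tx^3+x$. Its Jacobian is isogenous to the square of the elliptic curve $v^2=(u+2)(u^2+t-2)$. The $j$-invariant is not constant in $t$, so some member has a Jacobian with good ordinary reduction at $2$.
\end{proof}

\section{Applications}\label{Sapp}

\subsection{The $p$-divisible groups of smooth curves in special families}
Here $p$-divisible groups are taken over $\bfp$, with their polarization and $\mu_m$-action.

\begin{theorem}\label{Tpdiv}
Consider a special family and a prime $p\nmid m$. Every $p$-divisible group on $Z$ occurs for a smooth curve in the family, with exactly these exceptions:
\begin{enumerate}
\item the supersingular ones, for the five pairs in Theorem \ref{Ttame};
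\item the superspecial one, for $(M[2],3)$, $(M[6],2)$, $(M[6],5)$ and $(M[8],3)$.
\end{enumerate}
The same holds for Ekedahl--Oort types.
\end{theorem}

\begin{proof}
For $M[1]$, $M[7]$ and $M[12]$, the polygon determines the $p$-divisible group. For $M[2]$ it does so unless it is supersingular. A supersingular principally polarized surface which is not superspecial is indecomposable, and so is the Jacobian of a smooth curve. A superspecial curve of genus $2$ exists exactly when $p\ge5$ \cite{IKO}.

In the other families, only the part on $\co\cup\co^*$ varies. Suppose its polygon is $\nu_j$. The Hodge--Newton decomposition \cite[Theorem 1.6.1]{Katz} splits $(\tilde P,T)$ into isoclinic summands. Each is unique up to isomorphism, as it has at most one non-zero Hodge slope, equal to $\pm1$. In the inert case, the lift of $B$ identifies the summand of slope $1/j$ with the dual of the summand of slope $-1/j$. On the summand of slope $0$ it gives a unimodular Hermitian lattice over an unramified extension, which is unique. So the polygon $\nu_j$ determines the $p$-divisible group, and Theorem \ref{Ttame} applies.

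It remains to consider $\nu_\infty$. For index $1$, the operator $T$ preserves $\tilde P$, and its invariants form a Hermitian lattice whose discriminant has valuation $1$. So this $p$-divisible group is unique. It is superspecial when $p\equiv-1\bmod m$. By Lemma \ref{Lisotropic}, this finishes the case $n=2$. For $n=3,4$, the index is $1$ or $2$.

\emph{Index $2$.} If $n=3$, such a point is not on the boundary, since $n'\le2$ forces index $1$. If $n=4$, the family is $M[10]$, and we may assume $p$ odd. By \cite{VW}, the components of the reduced Rapoport--Zink space are curves. They are permuted transitively by self-quasi-isogenies, and they meet only at superspecial points. So each component of the supersingular locus carries every supersingular $p$-divisible group. By Theorem \ref{Ttame}, some component $\Gamma$ is not contained in the boundary. A supersingular boundary point lies on a supersingular curve in the boundary, namely the zero locus of $h_1$ on some $D_{ij}$. Hence $\Gamma$ meets the boundary only at superspecial points.

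\emph{Index $1$.} This occurs on $Z$, at the boundary points with $n'=1$. For $M[10]$ and $M[14]$ with $p\equiv5\bmod6$, take $y^3=x^6-1$. It lies in both families, and is superspecial as a tame quotient of the Hermitian curve. For $M[16]$, take $y^5=x^5-1$. The automorphism $x\mapsto\zeta_5x$ splits $M_\tau$ into three eigenlines, which are orthogonal for $B$ because $q\equiv-1\bmod5$. So the left and right kernels of $B$ agree, and the index is $1$.

For $M[8]$ with $p\equiv3\bmod4$ and $p\geq7$, take $y^2=x^7+x$. It is superspecial, because $ip-j\not\equiv(p-1)/2\bmod6$ for $1\le i,j\le3$. For $M[6]$ with $p\equiv2\bmod3$ and $p\ge11$, take a smooth supersingular member of $M[9]$, given by Theorem \ref{Ttame}. It is superspecial, and it lies in $M[6]$ as a $\mu_3$-cover.

This leaves three pairs. By Ekedahl \cite{Ek}, a superspecial curve of genus $g\geq 2$ has $g\le p(p-1)/2$, and $g\le(p-1)/2$ if it is hyperelliptic. So there is none for $(M[6],2)$ or $(M[8],3)$. For $(M[6],5)$, write the curve as $y^3=G(x)$ with $G$ monic of degree $4$. The Cartier operator sends $dx/y^2=G\,dx/y^5$ to $dx/y$, so the curve is not superspecial.
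\end{proof}

\subsection{Non-special families}
The \emph{new part} of the Jacobian is the factor belonging to the characters of order $m$. If $m\in\{3,4,6\}$, then every $p\nmid m$ is congruent to $\pm1$, and $\tau,\tau^*$ are the only such characters. Theorem \ref{Tball} therefore applies to the whole new part in all the Gaussian and Eisenstein families of Deligne and Mostow. We state the result for the two largest.

\begin{corollary}
Let $(m,N)$ be $(4,8)$ or $(6,12)$, and let $p\nmid m$. Every Newton polygon on the Shimura variety of signature $(1,N-3)$ over $\QQ(\zeta_m)$ occurs for the new part of a smooth curve $y^m=G(x)$ over $\bfp$, with $G$ separable of degree $N$. In particular, the new part can be supersingular if $p\equiv-1\bmod m$, and can have only the slopes $1/(N-2)$ and $(N-3)/(N-2)$ if $p\equiv1\bmod m$.
\end{corollary}

\begin{proof}
The weights are all $1/m$, with sum $2$, and none of the exceptions in Theorem \ref{Tball} applies.
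\end{proof}

\end{document}
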